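# Curvature and quantum collapse of $\mathbb{CP}^1$ lumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $L^2$ metric on a moduli space of $\mathbb{CP}^1$ lumps is incomplete, because lumps can shrink to points in finite time. It has been suggested that a scalar curvature potential suppresses this collapse when the adiabatic dynamics is quantised. We prove this for any number of lumps on a cylinder or on a positively curved sphere. The scalar curvature diverges at every collapse, however degenerate, and all wavefunctions of bounded energy tend to zero there, although no boundary condition is imposed. We also prove that the supercharge of the supersymmetric quantisation is essentially self-adjoint, and we find all its ground states. The proofs rest on a smoothing of the metric that preserves a positivity property of its curvature.

## 1 Introduction

The slow motion of self-dual solitons is modelled by geodesic flow on their moduli spaces [1]. Quantising this flow leads to a Schrödinger equation on the moduli space [2] or, in supersymmetric theories, to Hodge theory on it [3]. For monopoles the metric is complete, so the quantum problem is unambiguous.

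Lumps of the $\mathbb{CP}^1$ $\sigma$-model [4] behave differently. Their moduli spaces are incomplete on compact surfaces [5] and on the cylinder [6], and the field equation also has collapsing solutions [7]. At the end of [6], Romão discussed whether collapse survives quantisation. The Hamiltonian is expected to contain a multiple of the scalar curvature [8]. He found that the curvature of two totally geodesic surfaces of two-lumps diverges at collapse, and suggested that wavefunctions should vanish there.

The other evidence concerns single lumps. Speight [9] computed the curvature for one lump on the round sphere, showed that the scalar curvature is unbounded, and conjectured that the Ricci curvature is positive. Krusch and Speight [10] computed the low-lying spectrum in that case. All of these results use explicit formulae or symmetry reductions. In higher degree the collapse locus is singular, since several lumps can shrink at one point at different rates, and neither method is available.

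In this paper we answer the question in every degree, on the cylinder and on any sphere of positive curvature.

- As a configuration collapses to size $\lambda$, the scalar curvature grows at least like $\lambda^{-2}\log^{-3}(1/\lambda)$ (Theorem 5.1).
- For any positive coupling to the scalar curvature, all states of bounded energy vanish at collapse, uniformly in time (Theorem 6.1).
- The supercharge $d+d^*$ is essentially self-adjoint. There are exactly $2n+2$ supersymmetric ground states of $n$ lumps on the sphere, and no supersymmetric bound states of zero energy on the cylinder (Theorem 6.3).

Along the way we obtain Speight's conjecture, in all degrees, and Baptista's conjectural formula [11] for the total scalar curvature of the space of maps $S^2\to\mathbb{CP}^1$. That formula had been checked for degree-one maps to $\mathbb{CP}^k$, $k\ge2$ [12].

Our starting point is that the curvature of the $L^2$ metric has a sign. On a compact surface this is an instance of Berndtsson's theorem on direct images [13], although we have not seen it applied to lumps. The main new steps are a smoothing of the metric that keeps this sign, and a residue estimate for the curvature that is uniform near the whole collapse locus.

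The paper is organised as follows. Section 2 describes the moduli spaces, and section 3 computes their curvature. The smoothing is constructed in section 4, and the curvature at collapse is estimated in section 5. Section 6 treats the quantum dynamics, and section 7 discusses the results. Two computations are left to appendices.

## 2 Moduli spaces of lumps

Throughout, $\Sigma$ is either the flat cylinder $\mathbb C/2\pi i\mathbb Z$ or a two-sphere with a smooth metric of Gauss curvature $K>0$. We write its metric as $\rho|dz|^2$, with $z=x+iy$, and its area form as $dA$. The target is the unit sphere, with metric $h|dW|^2$, $h=4(1+|W|^2)^{-2}$. Put $w=e^z$ on the cylinder and $w=z$ on the sphere.

An $n$-lump $u$ is given by $W=B/A$, where $s=(A,B)$ is a pair of polynomials in $w$ of degree at most $n$ whose resultant $\delta(s)$ is nonzero. We regard $s$ as a section of $\mathcal O(n)\otimes\mathbb C^2$, with
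$$|s|^2=(|A|^2+|B|^2)(1+|w|^2)^{-n}.$$
We write $\|s\|$ for the Euclidean norm of its coefficients.

On the sphere, let $n\ge1$ and let $\mathcal P=\mathbb{CP}^{2n+1}$ be the projective space of such pairs. On the cylinder the dynamics preserves the endpoints $p,q$ of a lump, and so takes place on the space $\mathcal M_n^{(p,q)}$ of lumps with these endpoints [6]. There we take $n\ge 2$ and fix unit vectors in $\mathbb C^2$ representing $p$ and $q$. We let $\mathcal P\cong\mathbb C^{2n-2}$ consist of the $s$ having these vectors as constant and leading coefficients. In both cases we set
$$\mathcal D=\{\delta=0\}\subset\mathcal P,\qquad \mathcal M=\mathcal P\setminus\mathcal D,\qquad N=\dim_{\mathbb C}\mathcal M,$$
and call $\mathcal D$ the *collapse locus*.

A tangent vector $X$ is a variation of $W$. The $L^2$ metric is
$$\gamma(X,X)=\|X\|^2=\int_\Sigma h|X|^2\,dA .$$
It has Kähler form $\omega$ and potential $4\int\log|s|^2dA$; on the cylinder, one subtracts the integrand of a fixed lump. By Mahler's inequality, the mean of $\log|s|^2$ over a circle $|w|=r$ differs from $\log\|s\|^2$ by a bounded amount, locally uniformly in $r$. Hence $\omega$ has locally bounded plurisubharmonic potentials on all of $\mathcal P$.

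**Lemma 2.1.** *(i) On the cylinder, translation defines an $n$-fold Riemannian covering $\mathcal M\times\Sigma\to\mathcal M_n^{(p,q)}$, where the second factor has metric $4\pi n|dz|^2$.*

*(ii) Let $\psi=\Delta f$ be smooth and compactly supported on $\Sigma$, with $\nabla f$ bounded. On the sphere this just means that $\psi$ has mean zero. Then $m_\psi=\int\psi\log|s|^2dA$ has bounded gradient on $\mathcal M$.*

*Proof.* Let $\nu$ be the holomorphic derivative of $\log|s|^2$ along $X\in T\mathcal M$. Then $4\partial_{\bar z}\nu=hX\overline{W'}$, and on the cylinder $\nu$ decays exponentially at both ends. Integration gives $\langle X,\partial_zu\rangle=0$ on the cylinder, and in both cases
$$\int\psi\nu\,dA=-\int f_z\,hX\overline{W'}\,dx\,dy .$$
Since $\int h|W'|^2dx\,dy=4\pi n$, the metric statements follow. Translation by $c$ multiplies the leading coefficient by $e^{nc}$, which gives the covering. ∎

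Thus on the cylinder the centre of mass is a free particle, and $\mathcal M$ describes the relative motion. We fix a bump function $\psi(x)\ge0$ and put $m=m_\psi$. Then
$$|\nabla m|\le C,\qquad 0<\Delta m\le C,\tag{2.1}$$
and the sublevel sets of $m$ are relatively compact in $\mathcal P$. In particular, every curve of finite length stays in a compact subset of $\mathcal P$. On the sphere we put $m=0$.

The next lemma uses a standard argument from pluripotential theory.

**Lemma 2.2.** *Let $\phi$ be a bounded square-integrable function or form on $\mathcal M$. There is a sequence of $\chi\in C_c^\infty(\mathcal M)$ with $0\le\chi\le1$, $\chi\to1$ pointwise, and $\||\nabla\chi|\,\phi\|_{L^2}\to0$.*

*Proof.* Cutting off with a function of $m/R$ costs $O(1/R)$, by (2.1). So we may work on a compact set $\mathcal C\subset\mathcal P$. Take $0\le\theta\in C_c^\infty(\mathcal P)$ equal to $1$ on $\mathcal C$, and a smooth Kähler form $\omega_0$ on $\mathcal P$.

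Let $v$ be $\log|\delta|^2$ on the cylinder and $\log(|\delta|^2/\|s\|^{4n})$ on the sphere, shifted so that $v\le0$ on $\operatorname{supp}\theta$. Put $\chi_j=\vartheta(v/j)$, where $\vartheta$ is smooth and convex, vanishes on $(-\infty,-2]$, and has $\vartheta(0)=1$. On $\operatorname{supp}\theta$,
$$i\partial\bar\partial\chi_j\ge-(C/j)\,\omega_0 .\tag{2.2}$$
Expanding $i\partial\bar\partial(\chi_j^2)$ and integrating by parts gives
$$2\int\theta\, i\partial\chi_j\wedge\bar\partial\chi_j\wedge\omega^{N-1}\le\int\chi_j^2\,i\partial\bar\partial\theta\wedge\omega^{N-1}+\frac Cj\int\theta\,\omega_0\wedge\omega^{N-1}.$$
The potentials of $\omega$ are locally bounded, so its powers have locally finite mass near $\mathcal D$ (Chern–Levine–Nirenberg). Their extensions by zero are therefore closed (Skoda–El Mir); see [14, Ch. III]. Hence the right-hand side tends to zero, and $\int_{\mathcal C}|\nabla\chi_j|^2\to0$. ∎

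## 3 Curvature of the $L^2$ metric

We use the conventions
$$R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}\gamma_{k\bar l}+\gamma^{\bar qp}\,\partial_i\gamma_{k\bar q}\,\partial_{\bar j}\gamma_{p\bar l},\qquad \mathcal R(\tau)=R_{i\bar jk\bar l}\,\tau^{ik}\overline{\tau^{jl}} .$$
The metric is *Nakano semipositive* if $\mathcal R\ge0$. In that case the bisectional curvatures $\mathcal R(X\otimes Y)$ and the Ricci curvature are nonnegative. Taking traces, the scalar curvature $S$ then satisfies
$$\mathcal R(X\otimes Y)\le S\,\|X\|^2\|Y\|^2.\tag{3.1}$$

We need a curvature formula in slightly greater generality than lumps require. Let $\mathcal Z\to\Sigma$ be a holomorphic fibre bundle. Let $G$ be a Hermitian metric on its vertical tangent bundle $T^v$ that is Kähler on each fibre. Regard the Chern curvature $\Theta$ of $G$ as a Hermitian form on $T\mathcal Z\otimes T^v$.

Consider a complex manifold of holomorphic sections $s$ of $\mathcal Z$, whose tangent space at $s$ consists of *all* square-integrable holomorphic sections of $s^*T^v$. On the cylinder, assume that the data extend smoothly over the two ends and that all the sections agree there.

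**Lemma 3.1.** *The $L^2$ metric on such a manifold is Kähler, and*
$$\mathcal R(\tau)=\inf_\beta\int_\Sigma\Big(\Theta(\tau-s'\otimes b)+|\bar\partial\beta|^2+\tfrac12K|\beta|^2\Big)dA .$$
*Here $\tau$ is evaluated pointwise on $\Sigma$, $s'=s_*\partial_z$, and $\beta=b\,\partial_z$ runs over compactly supported smooth sections of $s^*T^v\otimes T\Sigma$. The norms are $|\beta|^2=\rho\,G(b,b)$ and $|\bar\partial\beta|^2=G(b_{\bar z},b_{\bar z})$.*

This is the Hörmander-type computation behind [13] and its extension to vector bundles [15]. We give it in Appendix A.

**Theorem 3.2.** *The metric $\gamma$ is Nakano semipositive, and*
$$\mathcal R(X\otimes Y)=\inf_\beta\int_\Sigma\Big(\tfrac12h^2|XY-bW'|^2+h|b_{\bar z}|^2+\tfrac12K\rho h|b|^2\Big)dA.\tag{3.2}$$
*On the cylinder, (3.2) holds on all of $\mathcal M_n^{(p,q)}$. On the sphere, the bisectional and Ricci curvatures are strictly positive.*

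*Proof.* Apply Lemma 3.1 to $\mathcal Z=\Sigma\times\mathbb{CP}^1$, for which $\Theta$ is vertical and equal to $h^2/2$. On the cylinder, the square-integrable holomorphic sections are those vanishing at both ends. These form the tangent space of $\mathcal M_n^{(p,q)}$, and Lemma 2.1(i) transfers the result to $\mathcal M$.

If $K>0$ and (3.2) vanishes, a minimising sequence $\beta$ tends to zero in $L^2$. This forces $XY=0$. ∎

For $n=1$ on the round sphere, this is Speight's conjecture [9]. Since $\Xi_0$ is a totally geodesic complex curve, the theorem also accounts for the sign of the curvature found for that surface in [6].

## 4 Smoothing the collapse locus

The usual comparison theorems need completeness, so Theorem 3.2 does not give access to them by itself. The following result does.

**Theorem 4.1.** *There are smooth, complete, Nakano semipositive Kähler metrics $\gamma_c$ on $\mathcal P$ that converge to $\gamma$ in $C^\infty_{\rm loc}(\mathcal M)$ as $c\to\infty$.*

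*Proof.* The idea is to replace the target by $\mathbb C^2$ with Klembeck's metric [16]. Its potential is $F(t)$, where $t=|y|^2$ and $tF'(t)=\log(1+t)$.

At $y=(y_1,0)$ this metric has $G_{1\bar1}=(1+t)^{-1}$ and $G_{2\bar2}=F'$. Up to symmetries, its nonzero curvature components are
$$R_{1\bar11\bar1}=(1+t)^{-3},\qquad R_{1\bar12\bar2}=-F'\,\big(t(\log F')'\big)',\qquad R_{2\bar22\bar2}=-2F'' .$$
All three are positive, because $F'$ is decreasing and $\log(1+e^r)$ is log-concave in $r$. The Nakano form is
$$R_{1\bar11\bar1}|\tau^{11}|^2+R_{1\bar12\bar2}|\tau^{12}+\tau^{21}|^2+R_{2\bar22\bar2}|\tau^{22}|^2\ge0 .$$

Now let $\mathcal Z$ be the total space of $\mathcal O(n)\otimes\mathbb C^2$, with this metric on each fibre. Near any point of $\Sigma$ there is a trivialisation in which the metric of $\mathcal O(n)$ is $1-k|z|^2+O(|z|^3)$, with $k>0$. In it,
$$G=G|_{z=0}-k|z|^2\,\partial\bar\partial\log(1+|y|^2)+O(|z|^3).$$
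So $\Theta$ is the direct sum of Klembeck's curvature and $k\,\partial\bar\partial\log(1+|y|^2)$, and $\Theta\ge0$. By Lemma 3.1, the associated $L^2$ metrics are Nakano semipositive.

*The cylinder.* The tangent space of $\mathcal P$ consists of all sections vanishing at both ends, so Lemma 3.1 applies to $e^{c/2}\mathcal P$. Split a variation $\dot s$ into its components along and orthogonal to $s$, and put $t=e^c|s|^2$. After rescaling, the metric is
$$\gamma_c(\dot s,\dot s)=\frac4c\int_\Sigma\Big(\frac{t}{1+t}|\dot s^\parallel|^2+\log(1+t)\,|\dot s^\perp|^2\Big)\frac{dA}{|s|^2}.$$
On compact subsets of $\mathcal M$ it converges smoothly to $4\int|\dot s^\perp|^2|s|^{-2}dA=\gamma(\dot s,\dot s)$.

The function $\int_{|x|<1}\log(1+t)\,dA$ is proper on $\mathcal P$. By the Cauchy–Schwarz inequality, its differential is bounded in terms of the first term of $\gamma_c$. So $\gamma_c$ is complete.

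*The sphere.* The potential $\Phi(s)=\int F(|s|^2)dA$ defines a Nakano semipositive metric on $\mathbb C^{2n+2}$. We take its Kähler quotient by setting
$$\Phi_c(s)=\frac4c\min_{r\in\mathbb R}\Big(\Phi(e^{r/2}s)-cr|\Sigma|\Big),\qquad s\neq0 .$$
The $r$-derivative of $\Phi(e^{r/2}s)$ is $\mu(e^{r/2}s)$, where $\mu(s)=\int\log(1+|s|^2)dA$. It increases from $0$ to $\infty$ with positive derivative, so $\Phi_c$ is smooth. Also $\Phi_c(e^{r/2}s)=\Phi_c(s)+4r|\Sigma|$, so $\gamma_c=\partial\bar\partial\Phi_c$ descends to $\mathcal P$.

To find its curvature at a point, choose a local holomorphic lift $s(\zeta)$ with $\mu(s(0))=c|\Sigma|$. After multiplying the lift by a holomorphic function, we may assume that
$$\mu(s(\zeta))=c|\Sigma|+a_{i\bar j}\zeta^i\bar\zeta^j+O(|\zeta|^3).$$
The matrix $a$ is nonnegative because $\mu$ is plurisubharmonic. Let $e_0>0$ be the $r$-derivative of $\mu$ at this point. Minimising over $r$ gives
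$$\tfrac c4\Phi_c=\Phi(s(\zeta))-\frac{(a_{i\bar j}\zeta^i\bar\zeta^j)^2}{2e_0}+O(|\zeta|^5).$$
In particular $\gamma_c$ is positive definite.

In the coordinates $(\zeta,v)\mapsto e^vs(\zeta)$ on $\mathbb C^{2n+2}$, both $\Phi_{i\bar v}$ and $\Phi_{ik\bar v}$ vanish at the origin. So the curvature of $\frac c4\gamma_c$ equals the ambient curvature in the $\zeta$-directions plus $(a_{i\bar j}a_{k\bar l}+a_{i\bar l}a_{k\bar j})/e_0$. Both terms are Nakano semipositive.

Finally, $F(e^r)=r^2/2+\text{const}+O(e^{-r})$ as $r\to\infty$, with corresponding estimates for all derivatives. Let $L=\log|s|^2$ and let $\bar L$ be its mean. Then, in $C^\infty_{\rm loc}(\mathcal M)$,
$$\Phi_c=\text{const}+4\int L\,dA+\frac2c\int(L-\bar L)^2dA+O(e^{-c}).$$
Hence $\gamma_c\to\gamma$. ∎

A first consequence is Baptista's formula [11], in our normalisation of metric and curvature. For the companion volume formula see [17].

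**Corollary 4.2.** *On the sphere,*
$$\int_{\mathcal M}S\,d\mathrm{vol}=\frac{8\pi(n+1)}{(2n)!}\,(4\pi|\Sigma|)^{2n}.$$

*Proof.* Write $\omega=\omega_0+i\partial\bar\partial\varphi$, with $\varphi$ bounded and $\omega_0$ a Fubini–Study form for which lines have area $4\pi|\Sigma|$. Let $\omega_c$ be the Kähler form of $\gamma_c$. The functions $-\log(\omega_c^N/\omega_0^N)$ are $\mathrm{Ric}(\omega_0)$-plurisubharmonic. By compactness, their limit $v=-\log(\omega^N/\omega_0^N)$ extends to such a function on $\mathcal P$.

Near a generic point of $\mathcal D$, where $s$ has one simple zero, we have $|s|^2\ge C^{-1}(|z-a|^2+|\delta|^2)$ locally, for some $a=a(s)$. Hence $\omega\le C\log(1/|\delta|)\,\omega_0$. The generic Lelong number of $v$ along $\mathcal D$ is therefore zero, and the current $\mathrm{Ric}(\omega_0)+i\partial\bar\partial v$ has no mass on $\mathcal D$. So
$$\int_{\mathcal M}\mathrm{Ric}(\omega)\wedge\omega_0^{N-1}=2\pi(N+1)(4\pi|\Sigma|)^{N-1}.$$

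We now replace the factors $\omega_0$ by $\omega$ one at a time. Let $T=\mathrm{Ric}(\omega)\wedge\omega^k\wedge\omega_0^{N-2-k}$, and suppose that $\omega_0\wedge T$ has finite integral. By (2.2) and Stokes' theorem, $i\partial\bar\partial\chi_j\wedge T$ has total variation $O(1/j)$. Hence
$$\int\chi_j(\omega-\omega_0)\wedge T=\int\varphi\,i\partial\bar\partial\chi_j\wedge T\to0 .$$
The result follows from $S\,d\mathrm{vol}=2\,\mathrm{Ric}(\omega)\wedge\omega^{N-1}/(N-1)!$. ∎

## 5 Curvature at collapse

Define the *size* of a lump by $\lambda(u)=1/\max_\Sigma|du|$, and put
$$\ell=-\log|\delta|^2\ \ \text{(cylinder)},\qquad \ell=-\log|\delta|^2+\frac{2n}{|\Sigma|}\int\log|s|^2dA\ \ \text{(sphere)}.$$
In both cases $\ell$ is a smooth function on $\mathcal M$ that tends to $+\infty$ at $\mathcal D$, and $\Delta\ell$ is a nonnegative constant.

**Theorem 5.1.** *For every compact $\mathcal C\subset\mathcal P$ there are constants $C,\ell_0$ such that, at all points of $\mathcal C\cap\mathcal M$ with $\ell\ge\ell_0$,*
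$$C^{-1}\ell\le\log\frac1\lambda\le C\ell,\qquad \frac1{C\lambda^2\ell}\le|\nabla\ell|^2\le C\,\ell^2S .$$
*In particular, $S\gtrsim\lambda^{-2}\log^{-3}(1/\lambda)$.*

The Gauss curvature of the surface $\Xi_0$ of [6] diverges at exactly this rate. In what follows, the constants in $\lesssim$ and $\asymp$ depend only on $\Sigma$, $\mathcal P$ and $\mathcal C$.

### 5.1 Adapted coordinates

On the sphere, it suffices to work near a point $s_*\in\mathcal D$. Rotate $z$ so that $s_*$ does not vanish at $z=\infty$. Then all nearby lumps map a fixed disc $\{|z|\ge R_1\}$ into one small disc of the target, which we call the excluded set. On the cylinder, the excluded set is $\{p,q\}$.

A lump has at most $2n-2$ critical values. So there is a disc in the target, of radius depending only on $n$, that avoids both these values and the excluded set. Rotate the target so that this disc is $\{|W|>R\}$.

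Its preimage consists of $n$ disjoint discs $U_j$, each mapped biholomorphically. Each contains one simple pole $a_j$, with residue $\lambda_j$. Thus
$$W=W_0+\sum_j\lambda_jg_j,\qquad g_j=\tfrac12\coth\tfrac{z-a_j}2\ \ \text{(cylinder)},\qquad g_j=\frac1{z-a_j}\ \ \text{(sphere)}.$$
The poles stay in a fixed bounded region. On the cylinder this holds because the coefficients of $A$ are bounded and its extreme coefficients have modulus $\asymp1$.

Apply Koebe's theorems to the inverse branches of $1/W$. They show that $U_j\cap\{|W|\ge2R\}$ lies between two discs about $a_j$ of radii $\asymp|\lambda_j|$. On this set, $|W|\asymp|\lambda_j|/|z-a_j|$ and $|du|\asymp1/|\lambda_j|$. It follows that
$$|\lambda_j|\lesssim1,\qquad \operatorname{dist}(a_j,a_k)\gtrsim|\lambda_j|\quad(k\ne j),\qquad \lambda\asymp\min_j|\lambda_j| .$$

On the sphere, normalise $A$ to be monic. The product formula for the resultant gives
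$$\delta=c_0\prod_j\lambda_j\prod_{j\ne k}\big(w(a_j)-w(a_k)\big),\tag{5.1}$$
where $c_0$ is constant in these coordinates and $|c_0|\asymp1$. Hence $\ell\asymp\log(1/\lambda)$ when $\ell$ is large. This is the first claim of the theorem.

Integrating separately inside and outside the discs above gives
$$\|\lambda_jg_j'\|\lesssim1,\qquad \|g_j-g_k\|^2\lesssim\ell\ \ \text{(cylinder)},\qquad\|g_j\|^2\lesssim\ell\ \ \text{(sphere)}.\tag{5.2}$$

For a tangent vector $X$, write $x_j=d\lambda_j(X)$ and $\alpha_j=da_j(X)$. The function $-X/W'$ is holomorphic on $U_j$ and equals $\alpha_j$ at $a_j$. The mean value inequality in the variable $1/W$ therefore gives
$$|\alpha_j|\lesssim\|X\|.\tag{5.3}$$

On the cylinder we allow all tangent vectors of $\mathcal M_n^{(p,q)}$, which has the same scalar curvature as $\mathcal M$. They satisfy $\sum x_j=0$. Those tangent to $\mathcal M$ are the ones that also satisfy $\sum\alpha_j=0$.

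### 5.2 A residue estimate

For tangent vectors $X,Y,Z$, put
$$[X,Y,Z]=\sum_j\operatorname{Res}_{z=a_j}\frac{XYZ}{W'}\,dz .$$
Cubic forms of this kind are familiar from Frobenius structures on Hurwitz spaces [18]. Here the form bounds the curvature from below.

**Lemma 5.2.** $\ |[X,Y,Z]|\lesssim S^{1/2}\|X\|\,\|Y\|\,\|Z\|$.

*Proof.* Let $\chi(W)$ be smooth, equal to $1$ for $|W|\le2R$ and to $0$ for $|W|\ge3R$. On the sphere, let $\chi_1(z)$ be smooth, equal to $1$ for $|z|\le R_1$ and to $0$ for $|z|\ge2R_1$. On the cylinder, let $\chi_1=1$. Set
$$\theta=\chi(W)\chi_1Z,\qquad \eta=Z\,\chi_{\bar W}(W)\,\overline{W'}/W' .$$
Then $\eta$ is supported in annuli inside the $U_j$, and $|\eta|\lesssim|Z|$. By Stokes' theorem,
$$\int XY\eta\,dx\,dy=\pi[X,Y,Z].$$
For any $b$ as in (3.2), the identity $\int\partial_{\bar z}(b\theta)\,dx\,dy=0$ gives
$$\pi[X,Y,Z]=\int\Big((XY-bW')\,\eta-b_{\bar z}\,\theta-b\,\chi(W)Z\,\partial_{\bar z}\chi_1\Big)dx\,dy .$$
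On the support of the integrand, $h\asymp\rho\asymp1$. The last term occurs only on the sphere, where $K\gtrsim1$. Apply the Cauchy–Schwarz inequality and take the infimum over $b$. By (3.2),
$$|[X,Y,Z]|^2\lesssim\mathcal R(X\otimes Y)\,\|Z\|^2 .$$
Now use (3.1). ∎

### 5.3 Proof of Theorem 5.1

Near $a_j$, with $\xi=z-a_j$, we have
$$X=\lambda_j\alpha_j\xi^{-2}+x_j\xi^{-1}+O(1),\qquad 1/W'=-\xi^2/\lambda_j+O(\xi^4).$$
If $Y$ is regular at $a_j$, then $XY^2/W'$ has no residue there. If $Y=\xi^{-1}+y_0+O(\xi)$, then
$$\operatorname{Res}_{a_j}XY^2/W'=-x_j/\lambda_j-2\alpha_jy_0.\tag{5.4}$$

*The cylinder.* Take $Y=g_j-g_k$. By (5.4),
$$[X,Y,Y]=-\frac{x_j}{\lambda_j}-\frac{x_k}{\lambda_k}+2(\alpha_j-\alpha_k)\,g_k(a_j).$$
First choose $X=-\lambda_jg_j'$, for which $\alpha_j=1$ and all the other $x_i,\alpha_i$ vanish. Lemma 5.2 and (5.2) give
$$|g_k(a_j)|\lesssim\ell S^{1/2}.$$
For general $X$, this bound and (5.3) then give
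$$|x_j/\lambda_j+x_k/\lambda_k|\lesssim\ell S^{1/2}\|X\| .$$
Summing over pairs gives the same bound for $\sum_jx_j/\lambda_j$. For $X$ tangent to $\mathcal M$, differentiating (5.1) yields
$$d\log\delta(X)=\sum_j\frac{x_j}{\lambda_j}+2\sum_{j<k}(\alpha_j-\alpha_k)\,g_k(a_j).$$
Hence $|\nabla\ell|\lesssim\ell S^{1/2}$.

For the lower bound, let $|\lambda_1|$ be the smallest of the $|\lambda_j|$. The sum $\sum\lambda_k$ is the difference between the values of $W$ at the two ends. So it vanishes if $p=q$, and is bounded away from zero otherwise.

Suppose that $|\lambda_1/\lambda_k-1|\le\frac12$ for all $k$. Then $|\lambda_k|\le 2|\lambda_1|$ and $\operatorname{Re}(\lambda_k/\lambda_1)>0$, so $0<|\sum\lambda_k|\le2n|\lambda_1|$. This is impossible when $\lambda$ is small. Thus, for some $k$,
$$|d\log\delta(g_1-g_k)|=|\lambda_1^{-1}-\lambda_k^{-1}|\gtrsim\lambda^{-1}.$$
By (5.2), $|\nabla\ell|^2\gtrsim\lambda^{-2}\ell^{-1}$.

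*The sphere.* Take $Y=\sum_jg_j$. Then (5.1) and (5.4) give $[X,Y,Y]=-d\log\delta(X)$. Also $d\log\delta(g_j)=1/\lambda_j$. By Lemma 5.2 and (5.2),
$$\lambda^{-2}\ell^{-1}\lesssim|d\log\delta|^2\lesssim\ell^2S .$$
It remains to show that the other term of $\ell$ has bounded gradient, with $A$ normalised to be monic. By Lemma 2.1(ii), we may replace $\int\log|s|^2dA$ by $m_\psi$, for a fixed $\psi$ supported in $\{|z|>2R_1\}$ with $\int\psi\,dA=|\Sigma|$. On that region, the holomorphic derivative of $\log|s|^2$ along $X$ is
$$\frac{\overline WX}{1+|W|^2}-\sum_j\frac{\alpha_j}{z-a_j}.$$
Its integral against $\psi$ is $O(\|X\|)$, by (5.3). ∎

### 5.4 The heat kernel

Let $p_t$ denote the minimal heat kernel of $\mathcal M$.

**Corollary 5.3.** *For every compact $\mathcal C\subset\mathcal P$, the set $\mathcal C\cap\mathcal M$ has finite diameter in $\mathcal M$, and $p_2(u,u)$ is bounded on it.*

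*Proof.* Enclose $\mathcal C\cap\mathcal M$ in $\{m\le m_0\}$. By Theorem 5.1, there is $\epsilon>0$ such that $|\nabla\ell|\ge e^{\epsilon\ell}$ on $\{m\le m_0+1,\ \ell\ge\ell_0\}$. While it stays in this region, a downward gradient line of $\ell$ has length at most $e^{-\epsilon\ell_0}/\epsilon$.

By (2.1), if $\ell_0$ is large, such a line starting in $\mathcal C$ cannot reach $m=m_0+1$. It therefore reaches the compact subset $\{m\le m_0+1,\ \ell\le\ell_0\}$ of $\mathcal M$. This bounds the diameter.

The metrics $\gamma_c$ are complete and have nonnegative Ricci curvature. Fix $o\in\mathcal M$. The Li–Yau estimate [19] and the Bishop–Gromov inequality give
$$p^c_2(u,u)\le\frac{C_N}{\operatorname{vol}_cB_c(u,1)}\le\frac{C_N(1+d_c(u,o))^{2N}}{\operatorname{vol}_cB_c(o,1)} .$$
As $c\to\infty$, we have $\limsup d_c(u,o)\le d(u,o)$, and the last denominator stays bounded below.

The Dirichlet heat kernel of a smooth domain $\Omega\Subset\mathcal M$ in the metric $\gamma_c$ is at most $p^c$. Let $c\to\infty$, and then let $\Omega$ exhaust $\mathcal M$. ∎

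## 6 Quantum dynamics

We shall use Kato's domination principle [20]. On any Riemannian manifold, let $T$ be the Friedrichs extension of $\nabla^*\nabla+V$ on a Hermitian bundle, with $V\ge0$. Then
$$|e^{-tT}\phi|(u)\le\int p_t(u,\cdot)\,|\phi|.\tag{6.1}$$
On the sphere, $\mathcal M$ has finite volume and $p_2(u,u)$ is bounded. So $e^{-T}$ is Hilbert–Schmidt, and every such $T$ has discrete spectrum.

### 6.1 Suppression of collapse

For $\kappa\ge0$, let $H=-\Delta+\kappa S$ be the self-adjoint operator defined by the energy
$$\int_{\mathcal M}\big(|\nabla\psi|^2+\kappa S|\psi|^2\big).$$
The form domain consists of *all* $\psi\in L^2$ for which this is finite, so no boundary condition is imposed. Truncation followed by Lemma 2.2 shows that $C_c^\infty(\mathcal M)$ is dense in this domain. Hence $H$ is also the Friedrichs extension.

**Theorem 6.1.** *Let $\kappa>0$, let $\mathcal C\subset\mathcal P$ be compact, and let $E>0$. There are constants $a,C>0$, with $a$ independent of $E$, such that the following holds. If $\psi_0$ is a normalised state in the spectral subspace of $H$ for $[0,E]$, then $\psi_t=e^{-itH}\psi_0$ satisfies*
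$$|\psi_t(u)|\le C\Big(\log\frac1{\lambda(u)}\Big)^{-a}$$
*for all $t\in\mathbb R$ and all $u\in\mathcal C\cap\mathcal M$ near $\mathcal D$. In particular, on the sphere every eigenfunction of $H$ extends continuously by zero to the collapse locus.*

*Proof.* Enclose $\mathcal C\cap\mathcal M$ in $\{m\le m_0\}$. Both $\psi_t$ and $H\psi_t$ are smooth, and both have the form $e^{-H}f$ with $\|f\|_{L^2}\le(1+E)e^E$. By (6.1) and Corollary 5.3, they are bounded on $\{m\le m_0+1\}$, uniformly in $t$. It thus suffices to estimate a real function $\psi$ with $|\psi|\le1$ and $|H\psi|\le1$ on that set.

Let $\Omega=\{m<m_0+1,\ \ell>\ell_0\}$. By Theorem 5.1, we can choose $a>0$ such that
$$a(a+1)|\nabla\ell|^2\le\tfrac12\kappa\ell^2S\quad\text{on }\Omega .$$
Since $\Delta\ell\ge0$, it follows that
$$H\ell^{-a}=\ell^{-a}\Big(\kappa S-a(a+1)\frac{|\nabla\ell|^2}{\ell^2}+a\frac{\Delta\ell}\ell\Big)\ge\tfrac12\kappa S\,\ell^{-a}.$$
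By (2.1), $H(m-m_0)_+^3\ge-C'$ on $\Omega$. Since $S$ grows exponentially in $\ell$, we may increase $\ell_0\ge1$ until $H\ell^{-a}\ge1+C'$ and $H\ell\ge0$ on $\Omega$.

For $\varepsilon>0$, put
$$f_\varepsilon=(\ell_0/\ell)^a+(m-m_0)_+^3+\varepsilon\ell .$$
Then $H(f_\varepsilon\pm\psi)\ge0$ in $\Omega$. Moreover $f_\varepsilon\ge|\psi|$ on the boundary of $\Omega$ in $\mathcal M$, and $f_\varepsilon\to\infty$ at $\mathcal D$.

A negative infimum of $f_\varepsilon\pm\psi$ would thus be attained inside $\Omega$. At that point $H(f_\varepsilon\pm\psi)$ would be negative, because $\kappa S>0$. Hence $|\psi|\le f_\varepsilon$. Letting $\varepsilon\to0$ gives $|\psi|\le(\ell_0/\ell)^a$ on $\Omega\cap\{m\le m_0\}$. ∎

The hypothesis $\kappa>0$ is needed: for $\kappa=0$, the ground state on the sphere is a nonzero constant.

### 6.2 Supersymmetric lumps

The states of the supersymmetric quantisation are square-integrable forms on $\mathcal M$. The supercharge is $Q=d+d^*$ and the Hamiltonian is $Q^2$. We need the following known fact [21, 22], which we prove in Appendix B.

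**Lemma 6.2.** *On a Nakano semipositive Kähler manifold, $Q^2=\nabla^*\nabla+\mathcal W$ with $\mathcal W\ge0$ on forms of every degree.*

**Theorem 6.3.** *The operator $Q$ is essentially self-adjoint on compactly supported smooth forms on $\mathcal M$. On the sphere its spectrum is discrete, and its kernel has basis $1,\omega,\dots,\omega^{2n+1}$. On the cylinder its kernel is zero.*

*Proof.* We show that the closure of $Q\pm i$ has dense range. Let $f$ be a compactly supported smooth form on $\mathcal M$. The operator $Q_c$ of the complete metric $\gamma_c$ is essentially self-adjoint [23]. So we may set
$$\phi_c=(Q_c\pm i)^{-1}f=(Q_c^2+1)^{-1}(Q_c\mp i)f .$$
Measured in $\gamma_c$, the first expression gives $\|\phi_c\|_{L^2}\le\|f\|_{L^2}$. The second, together with Theorem 4.1, Lemma 6.2 and (6.1), gives
$$\|\phi_c\|_{L^\infty}\le\|(Q_c\mp i)f\|_{L^\infty}.$$
Both bounds are uniform for large $c$.

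By interior elliptic estimates, a subsequence converges smoothly on compact subsets of $\mathcal M$. The limit is a bounded square-integrable form $\phi$ with $(Q\pm i)\phi=f$. With the cutoffs of Lemma 2.2, $\chi\phi\to\phi$ and $Q(\chi\phi)\to Q\phi$ in $L^2$. So $f$ lies in the range of the closure of $Q\pm i$. This proves essential self-adjointness.

It follows that $Q^2$ is the Friedrichs extension of $\nabla^*\nabla+\mathcal W$. Hence its spectrum is discrete on the sphere, and in both cases every element of $\ker Q$ is parallel.

On the sphere, the restricted holonomy is irreducible because the bisectional curvature is strictly positive. The metric is not locally symmetric, since $S$ is unbounded, and it is not Ricci-flat. By Berger's theorem [24, Ch. 10], the holonomy is $U(N)$. The parallel forms are therefore the polynomials in $\omega$. They are square-integrable because the volume is finite, and they are annihilated by $Q$.

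On the cylinder it suffices to show that the volume is infinite. If it were finite, Lemma 2.2 with $\phi=1$, together with (2.1), would give
$$\int\chi\,\Delta m=-\int\nabla\chi\cdot\nabla m\to0 .$$
This contradicts $\Delta m>0$. ∎

## 7 Discussion

We have shown that collapse causes no difficulty in the quantised adiabatic dynamics of lumps. With any positive curvature coupling, the zero boundary values proposed in [6] follow from finiteness of the energy. In the supersymmetric theory there is only one self-adjoint supercharge. In both cases the evolution is unitary on the moduli space of fixed degree.

The supersymmetric ground states on the sphere reproduce the cohomology of $\mathbb{CP}^{2n+1}$, and the Witten index is $2n+2$. So the $L^2$ theory counts states as if the collapsed configurations were present as ordinary points. On the cylinder there are no threshold bound states of lumps, in contrast with the monopole bound states of [3].

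The suppression in Theorem 6.1 is only logarithmic. The asymptotics of the surface $\Xi_0$ suggest that it cannot be improved to a power of $\lambda$, but we have not proved this. The sign of $K$ is used throughout, so surfaces of higher genus would need another argument. Finally, our results concern quantum mechanics on the moduli space. They do not include the Casimir energy studied in [10], and they do not decide whether the degree is conserved in the full quantum field theory.

## Appendix A: Proof of Lemma 3.1

Let $\zeta^i$ be holomorphic coordinates on the manifold of sections. Put $X_i=\partial s/\partial\zeta^i$, and let $\nabla$ be the pulled-back Chern connection. Differentiation under the integral is justified by compactness, or by exponential decay at the ends.

We have $\partial_i\gamma_{k\bar l}=\langle\nabla_iX_k,X_l\rangle$. This is symmetric in $i,k$ because the fibres are Kähler, so the metric is Kähler. Differentiating again gives the Gauss equation
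$$\mathcal R(\tau)=\int\Theta(\tau)\,dA-\|(1-P)\eta\|^2,\qquad \eta=\tau^{ik}\nabla_iX_k,$$
where $P$ is the orthogonal projection onto square-integrable holomorphic sections.

Define $D\beta=\rho^{-1}\nabla_z(\rho b)$. A square-integrable section is orthogonal to every $D\beta$ exactly when it is holomorphic. Therefore
$$\|(1-P)\eta\|^2=\sup_\beta\big(2\operatorname{Re}\langle\eta,D\beta\rangle-\|D\beta\|^2\big).$$
Since $X_k$ is holomorphic in $z$, we have $\nabla_{\bar z}\nabla_iX_k=-[\nabla_i,\nabla_{\bar z}]X_k$. Integration by parts then gives
$$\langle\eta,D\beta\rangle=\int\Theta(\tau,s'\otimes b)\,dA .$$
The Bochner–Kodaira identity for $s^*T^v\otimes T\Sigma$ reads
$$\|D\beta\|^2=\int\Big(|\bar\partial\beta|^2+\Theta(s'\otimes b)+\tfrac12K|\beta|^2\Big)dA .$$
Substituting these identities and completing the square proves the lemma. ∎

## Appendix B: Proof of Lemma 6.2

In a unitary coframe, let $a_i^*$ and $b_i^*$ be exterior multiplication by the basic $(1,0)$- and $(0,1)$-forms, with adjoints $a_i$ and $b_i$. Then $\bar\partial=\sum b_j^*\nabla_{\bar j}$ and $\bar\partial^*=-\sum b_k\nabla_k$. Hence
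$$\Delta_{\bar\partial}=(\nabla^{0,1})^*\nabla^{0,1}+\sum R_{k\bar ji\bar l}\;b_j^*b_k\,(b_l^*b_i-a_i^*a_l).$$
Use the anticommutation relations and the symmetry of $R$ in $j,l$. The last sum becomes
$$\sum R_{k\bar ji\bar l}\,(a_l^*b_j)^*(a_i^*b_k).$$
Its quadratic form on $\phi$ is the Nakano form of the tensor $\tau^{ki}=a_i^*b_k\phi$, summed over the components of this form-valued tensor. It is therefore nonnegative.

Complex conjugation gives the corresponding statement for $\Delta_\partial$. On a Kähler manifold $Q^2=\Delta_\partial+\Delta_{\bar\partial}$, and the lemma follows. ∎
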